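\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\la}{la}

\title{A Solution of the Path Factorization Problem\\ for Complete Equipartite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $P_k$-factorization of a graph is a partition of its edges into spanning subgraphs whose components are paths on $k$ vertices. Let $\lambda K_{(n:m)}$ be the complete equipartite graph with $m$ parts of size $n$, with every edge taken $\lambda$ times. We show that for every $k\geq 4$ this graph has a $P_k$-factorization if and only if $k$ divides $mn$ and $2(k-1)$ divides $\lambda(m-1)nk$. This settles a problem left open by Yu in 1993. We also obtain maximum packings with $P_k$-factors, and we apply the constructions to linear arboricity with bounded path length and to blow-ups of regular graphs.
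\end{abstract}

\section{Introduction}

A puzzle of Dudeney concerns nine prisoners who are taken for a walk in three rows of three, each handcuffed to his neighbors in the row. One has to plan six walks so that every two prisoners are handcuffed together exactly once. Write $P_k$ for the path on $k$ vertices. A \emph{$P_k$-factor} of a graph is a spanning subgraph whose components are copies of $P_k$, and a \emph{$P_k$-factorization} is a decomposition into $P_k$-factors. The puzzle asks for a $P_3$-factorization of $K_9$.

The corresponding question for the complete multigraph $\lambda K_v$ was studied by Hell and Rosa \cite{HR} and by Horton \cite{Ho}, and it was answered by Bermond, Heinrich and Yu.

\begin{theorem}{\normalfont\cite{BHY}}\label{bhy}
The graph $\lambda K_v$ has a $P_k$-factorization if and only if $k$ divides $v$ and $2(k-1)$ divides $\lambda(v-1)k$.
\end{theorem}

Suppose now that the prisoners come in $m\geq 2$ groups of size $n$, and that members of the same group are never handcuffed together. Then the graph to be factorized is the complete equipartite multigraph $\lambda K_{(n:m)}$. It has $\lambda(m-1)mn^2/2$ edges, and a $P_k$-factor has $mn(k-1)/k$ edges. Hence a $P_k$-factorization can exist only if
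\begin{equation}\label{nec}
mn\equiv 0 \pmod k \qquad\text{and}\qquad \lambda(m-1)nk\equiv 0 \pmod{2(k-1)}.
\end{equation}

For cycles instead of paths, the factorization problem for $K_{(n:m)}$ was solved by Liu \cite{Liu}. For paths, Ushio and Tsuruno \cite{UT} settled the case $k=3$, $\lambda=1$. Yu \cite{Yu} took up the general problem. He proved that \eqref{nec} is sufficient when $k$ divides $m$ or $n$, hence whenever $k$ is prime, and also when $m\in\{2,3\}$. Muthusamy and Paulraja \cite{MP} proved sufficiency when $k-1$ is prime. To the best of our knowledge the problem has remained open for all other values of $k$, the first of which are $9$ and $10$.

In this paper we prove that \eqref{nec} is sufficient for all $k\geq 4$, $m$, $n$ and $\lambda$ (Theorem \ref{main}). Since $2$ and $3$ are prime, this completes the solution of the problem. The proof uses none of the results above, so for $k\geq4$ it also gives a new proof of Theorem \ref{bhy}. Its only outside ingredients are Petersen's $2$-factor theorem, Walecki's decomposition of a complete graph into Hamilton paths, and a detachment theorem of Bahmanian and Rodger \cite{BR}.

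The new step is Theorem \ref{cycle}. It says that if each vertex of a cycle of any length is replaced by $k$ vertices, then the resulting graph decomposes into $k+1$ $P_k$-factors and one small matching, whose position we may choose. In Section 4 we place these matchings so that they fit together into further $P_k$-factors. Section 5 treats the edges that are not in the blown-up cycles, Section 6 contains the main result, and Section 7 gives applications.

\section{Basic Definitions and Results}

Graphs may have multiple edges. They have no loops, except in Section 5. We write $G_1\oplus G_2$ for the edge-disjoint union of two graphs on the same vertex set, and $\lambda G$ for the graph obtained by taking every edge of $G$ exactly $\lambda$ times. Two parallel edges form a cycle $C_2$ of length $2$. A \emph{linear forest} is a graph whose components are paths, where an isolated vertex counts as a path. All subgraphs in a decomposition are taken to be spanning.

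The \emph{blow-up} $G[w]$ has vertex set $V(G)\times \Z_w$, and for each edge $ij$ of $G$ it has a complete bipartite graph between the \emph{layers} $\{i\}\times\Z_w$ and $\{j\}\times\Z_w$. Thus $K_{(n:m)}=K_m[n]$. We also write $C_{(k:\ell)}=C_\ell[k]$. Permuting the vertices inside each layer, independently from layer to layer, is an automorphism of a blow-up.

\begin{definition}
A \emph{$P_k$-factorization with remainder} of a graph is a decomposition into $P_k$-factors and one linear forest, the \emph{remainder}, in which every path has fewer than $k$ vertices. The number of $P_k$-factors may be zero, and the remainder may have no edges.
\end{definition}

\begin{lemma}\label{count}
Let $G$ have $v$ vertices and $e$ edges, and let $f=ek/(v(k-1))$. A $P_k$-factorization with remainder of $G$ contains exactly $\lfloor f\rfloor$ $P_k$-factors. Its remainder has no edges if and only if $f$ is an integer.
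\end{lemma}
\begin{proof}
A $P_k$-factor has $v-v/k$ edges. The remainder has more than $v/k$ components, so it has fewer than $v-v/k$ edges.
\end{proof}

\begin{definition}
Let $Q$ be a graph. Replace each vertex $x$ of $Q$ by a set $V_x$ of $w$ vertices, called its \emph{fiber}, and replace each edge $xy$ by some perfect matching between $V_x$ and $V_y$. Any graph obtained in this way is a \emph{lift} of $Q$.
\end{definition}

The union of a lift of $Q_1$ and a lift of $Q_2$ with the same fibers is a lift of $Q_1\oplus Q_2$.

\begin{lemma}\label{lift}
If $Q$ has a $P_k$-factorization with remainder, then so does every lift of $Q$. If the remainder for $Q$ has no edges, then neither does the remainder for the lift.
\end{lemma}
\begin{proof}
A decomposition of $Q$ gives a decomposition of the lift into lifts of its members. A lift of a path, with fibers of size $w$, consists of $w$ disjoint copies of that path. So $P_k$-factors lift to $P_k$-factors, and the remainder lifts to a remainder.
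\end{proof}

\begin{lemma}\label{blow}
If $wG$ has a $P_k$-factorization with remainder, then so does $G[w]$.
\end{lemma}
\begin{proof}
The graph $K_{w,w}$ decomposes into $w$ perfect matchings. Hence $G[w]$ is a lift of $wG$, with the layers as fibers.
\end{proof}

From now on we use a different family of fibers. In a vertex set $U\times\Z_k$, the sets $U\times\{x\}$ are called \emph{columns}. When $Q$ is a graph on $\Z_k$, a lift of $Q$ will always mean a lift whose fibers are the columns. In particular, a lift of a Hamilton path on $\Z_k$ is a $P_k$-factor, and a lift of a single edge $xy$ is a perfect matching between columns $x$ and $y$.

\section{Path Factors of Complete Cyclic Multipartite Graphs}

We begin with two layers and $k$ even.

\begin{lemma}\label{bip}
Let $k$ be even and let $M$ be a perfect matching on $\Z_k$. Then $K_2[k]$ decomposes into $k/2$ $P_k$-factors and a lift of $M$.
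\end{lemma}
\begin{proof}
Let the layers be $\{0\}\times\Z_k$ and $\{1\}\times\Z_k$. The edges $(0,x)(1,y)$ with $x\neq y$ form a lift of $K_k$. By Walecki's classical construction, $K_k$ decomposes into $k/2$ Hamilton paths. So $K_2[k]$ decomposes into $k/2$ $P_k$-factors and the matching $\{(0,x)(1,x):x\in\Z_k\}$. Let $M(x)$ be the partner of $x$ in $M$, and apply the automorphism that fixes each $(0,x)$ and sends $(1,x)$ to $(1,M(x))$. The $P_k$-factors are sent to $P_k$-factors, and the matching is sent to a lift of $M$.
\end{proof}

Now let $k\geq 4$ and $\ell\geq2$. We take $\Z_\ell\times\Z_k$ as the vertex set of $C_{(k:\ell)}$, and write $C_{(k:\ell)}=\bigoplus_{i\in\Z_\ell}B_i$, where $B_i$ is a complete bipartite graph between layers $i$ and $i+1$. The \emph{difference} of the edge $(i,x)(i+1,y)$ of $B_i$ is $x-y\in\Z_k$.

The edges with one chosen difference $d_i$ in each $B_i$ form a $2$-factor, whose structure depends only on $\sum d_i$. Controlling $2$-factors through this sum is a familiar technique for cycle factorizations; see Burgess, Danziger and Traetta \cite{BDT} and Keranen and Pastine \cite{KP}, whose notation for equipartite graphs we use. Here we apply it to the differences that a $P_k$-factor \emph{misses}.

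Consider the first $k$ terms of Walecki's zigzag sequence,
\[
(z_1,z_2,z_3,z_4,z_5,\ldots)=(0,-1,1,-2,2,\ldots),
\]
where $z_{2j+1}=j$ and $z_{2j}=-j$. These terms form a set of $k$ consecutive integers, so they list the elements of $\Z_k$. We will change only the first three terms.

\begin{definition}
Let $T=(\alpha,\beta,\gamma)$ have entries in $\{-1,0,1\}$, with $\alpha\neq\gamma$. Then $P_i(T)$ is the path on $k$ vertices in $B_i$ given by
\[
(i,\alpha),\ (i+1,\beta),\ (i,\gamma),\ (i+1,z_4),\ (i,z_5),\ (i+1,z_6),\ \ldots
\]
\end{definition}

The first three edges of $P_i(T)$ have differences $\alpha-\beta$, $\gamma-\beta$ and $\gamma+2$. For $4\leq j\leq k-1$, the $j$th edge has difference $j$. We use the following five triples.
\[
\begin{array}{|c|c|c|c|}
\hline
&(\alpha,\beta,\gamma)&\text{first three differences}&\text{missing difference}\\
\hline
T_0&(0,-1,1)&1,\ 2,\ 3&0\\
T_1&(-1,-1,1)&0,\ 2,\ 3&1\\
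T_2&(0,0,1)&0,\ 1,\ 3&2\\
T_3&(1,0,0)&1,\ 0,\ 2&3\\
T_4&(1,-1,-1)&2,\ 0,\ 1&3\\
\hline
\end{array}
\]
In each case the path has exactly one edge of every difference other than the missing one.

\begin{lemma}\label{base}
Let $k\geq4$. Put $\epsilon=1$ if $\ell\geq3$, and $\epsilon=2$ if $\ell=2$. There are a $P_k$-factor $F$ of $C_{(k:\ell)}$ and integers $d_0,\ldots,d_{\ell-1}$ with sum $\epsilon\ell$ such that, for each $i$, the factor $F$ has no edge of difference $d_i$ in $B_i$ and exactly one edge of every other difference in $B_i$.
\end{lemma}
\begin{proof}
Choose a triple $(\alpha_i,\beta_i,\gamma_i)$ from the table for each $i\in\Z_\ell$, and let $F$ be the union of the paths $P_i(\alpha_i,\beta_i,\gamma_i)$. In layer $i+1$, the path in $B_i$ uses the labels $\beta_i,z_4,z_6,\ldots$, and the path in $B_{i+1}$ uses $\alpha_{i+1},\gamma_{i+1},z_5,z_7,\ldots$. So $F$ is a $P_k$-factor provided that
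\begin{equation}\label{fit}
\{\beta_i,\alpha_{i+1},\gamma_{i+1}\}=\{-1,0,1\}\qquad\text{for all }i\in\Z_\ell.
\end{equation}
Consider the following words in the five triples.
\[
\begin{array}{|c|l|c|}
\hline
\text{length}&\text{word}&\text{sum of missing differences}\\
\hline
2&T_3\,T_1&4\\
3&T_2\,T_1\,T_0&3\\
4&T_3\,T_1\,T_0\,T_0&4\\
5&T_2\,T_4\,T_0\,T_0\,T_0&5\\
\hline
\end{array}
\]
In every word, the first triple has $\beta=0$ and all the others have $\beta=-1$. Also, the second triple has $\{\alpha,\gamma\}=\{-1,1\}$ and all the others have $\{\alpha,\gamma\}=\{0,1\}$. Hence every cyclic concatenation of these words satisfies \eqref{fit}.

If $\ell=2$ we use the first word. If $\ell\geq3$ we write $\ell$ as a sum of terms from $\{3,4,5\}$ and concatenate words of these lengths. In both cases the missing differences have sum $\epsilon\ell$.
\end{proof}

\begin{example}
For $k=5$ and $\ell=3$, the word $T_2\,T_1\,T_0$ gives the paths
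\begin{gather*}
(0,0),\ (1,0),\ (0,1),\ (1,3),\ (0,2);\\
(1,4),\ (2,4),\ (1,1),\ (2,3),\ (1,2);\\
(2,0),\ (0,4),\ (2,1),\ (0,3),\ (2,2).
\end{gather*}
They partition $\Z_3\times\Z_5$, and they miss the differences $2$, $1$ and $0$, respectively.
\end{example}

\begin{theorem}\label{cycle}
Let $k\geq4$ and $\ell\geq2$, and let $x,y\in\Z_k$ be distinct. Then $C_{(k:\ell)}$ decomposes into $k+1$ $P_k$-factors and a lift of the single edge $xy$.
\end{theorem}
\begin{proof}
We first show that $C_{(k:\ell)}$ decomposes into $k$ $P_k$-factors and a lift of some Hamilton cycle on $\Z_k$.

If $\ell=2$ and $k$ is even, split a Hamilton cycle into two perfect matchings, and apply Lemma \ref{bip} to $B_0$ with one of them and to $B_1$ with the other.

In all other cases take $F$, $d_i$ and $\epsilon$ from Lemma \ref{base}, and notice that $\gcd(\epsilon,k)=1$. Adding a constant $s\in\Z_k$ to the second coordinate of every vertex preserves differences. The $k$ translates of $F$ obtained in this way are $P_k$-factors, and together they contain exactly once each edge of $B_i$ whose difference is not $d_i$.

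Since $\sum(d_i-\epsilon)=0$, there are integers $c_i$, for $i\in\Z_\ell$, with $c_{i+1}-c_i=d_i-\epsilon$. Apply the automorphism $(i,s)\mapsto(i,s+c_i)$. It takes the edges of difference $d_i$ in $B_i$ to the edges of difference $d_i+c_i-c_{i+1}=\epsilon$. We obtain $k$ edge-disjoint $P_k$-factors whose complement consists of the edges
\[
(i,s)(i+1,s-\epsilon),\qquad i\in\Z_\ell,\ s\in\Z_k.
\]
For fixed $s$, these edges form a perfect matching between columns $s$ and $s-\epsilon$. So the complement is a lift of the Hamilton cycle $(0,\epsilon,2\epsilon,\ldots,(k-1)\epsilon)$, as required.

Finally, apply one permutation of $\Z_k$ to all the layers so that $xy$ becomes an edge of the Hamilton cycle. The other edges of the cycle form a Hamilton path, whose lift is one more $P_k$-factor.
\end{proof}

\section{From $C_{(k:\ell)}$ to Blow-ups of Regular Graphs}

As is usual for cycle factorizations (see \cite{BDT,KP}), we pass to larger graphs by blowing up a $2$-factorization. Petersen's theorem \cite{Pe} states that every $2t$-regular multigraph decomposes into $t$ $2$-factors.

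\begin{lemma}\label{spare}
Let $k\geq4$, let $\Gamma$ be a $2t$-regular graph, and let $E$ be any graph on $\Z_k$ with $t$ edges. Then $\Gamma[k]$ decomposes into $t(k+1)$ $P_k$-factors and a lift of $E$.
\end{lemma}
\begin{proof}
Write $\Gamma=\Gamma_1\oplus\cdots\oplus\Gamma_t$ with each $\Gamma_j$ a $2$-factor, and let $x_1y_1,\ldots,x_ty_t$ be the edges of $E$. Each component of $\Gamma_j[k]$ is a copy of $C_{(k:\ell)}$ for some $\ell\geq2$. Apply Theorem \ref{cycle} to all these components, with the same edge $x_jy_j$. Taking unions over the components, we decompose $\Gamma_j[k]$ into $k+1$ $P_k$-factors and a perfect matching between columns $x_j$ and $y_j$. These $t$ matchings form a lift of $E$.
\end{proof}

\begin{theorem}\label{absorb}
Let $k\geq4$ and let $\Gamma$ be a regular graph of even degree, possibly zero. Let $Q$ be a graph on $\Z_k$ that has a $P_k$-factorization with remainder, and let $\widetilde Q$ be a lift of $Q$ on $V(\Gamma)\times\Z_k$. Then $\Gamma[k]\oplus\widetilde Q$ has a $P_k$-factorization with remainder.
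\end{theorem}
\begin{proof}
The remainder of $Q$ has at least two paths. Add to $Q$ a new edge joining ends of two of them. Either the enlarged forest is still a remainder, or it is a Hamilton path. In the second case we count it as a $P_k$-factor and take the graph with no edges as the new remainder. So we can add an edge to $Q$ and keep a $P_k$-factorization with remainder.

Let $\Gamma$ have degree $2t$. Repeating this step $t$ times gives a graph $E$ with $t$ edges such that $Q\oplus E$ has a $P_k$-factorization with remainder. By Lemma \ref{spare}, $\Gamma[k]\oplus\widetilde Q$ decomposes into $P_k$-factors and a lift of $Q\oplus E$. Now apply Lemma \ref{lift}.
\end{proof}

\section{Complete Equipartite Graphs on $k$ Vertices}

To apply Theorem \ref{absorb} we need decompositions of $\lambda K_{(b:a)}$ when $ab=k$. They follow from a standard use of the amalgamation method, which goes back to Hilton \cite{Hi}.

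In this section loops are allowed, and a loop adds $2$ to the degree of its vertex. Let $A$ be an edge-colored graph, and let $\eta$ assign a positive integer to each vertex. An \emph{$\eta$-detachment} of $A$ is obtained by splitting each vertex $w$ into $\eta(w)$ vertices, its \emph{copies}, and distributing among them the ends of the edges at $w$. Edges keep their colors. Write $A(j)$ for the spanning subgraph formed by the edges of color $j$, and write $r\approx s$ for $\lfloor s\rfloor\leq r\leq\lceil s\rceil$. The following is part of the main theorem of \cite{BR}.

\begin{theorem}{\normalfont\cite{BR}}\label{detach}
Suppose that $A$ has no loops at any vertex $w$ with $\eta(w)=1$. Then $A$ has a loopless $\eta$-detachment $D$ with the following properties.
\begin{enumerate}[a)]
\item For each color $j$ and each copy $x$ of a vertex $w$, we have $\deg_{D(j)}(x)\approx\deg_{A(j)}(w)/\eta(w)$.
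\item If there are $r$ loops at $w$, then any two copies of $w$ are joined by $\approx r/\binom{\eta(w)}{2}$ edges.
\item If distinct vertices $w,w'$ are joined by $r$ edges, then each copy of $w$ is joined to each copy of $w'$ by $\approx r/(\eta(w)\eta(w'))$ edges.
\item If $A(j)$ is connected and $\deg_{A(j)}(w)/\eta(w)$ is a positive even integer for every $w$, then $D(j)$ is connected.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{inner}
Let $k=ab$, and let $e_1,\ldots,e_N\in\{0,1,\ldots,k-1\}$ have sum $\lambda b^2\binom a2$. Then $\lambda K_{(b:a)}$ decomposes into linear forests $L_1,\ldots,L_N$, where $L_j$ has $e_j$ edges, and $L_j$ is a matching whenever $e_j\leq k/2$.
\end{lemma}
\begin{proof}
If $a=1$ there are no edges, so let $a\geq2$. Call a color $j$ \emph{small} if $e_j\leq k/2$, and \emph{large} otherwise. Start with two vertices $w$ and $\infty$. For each $j$, put $e_j$ loops of color $j$ at $w$. For each large $j$, also join $w$ to $\infty$ by $2(k-e_j)\geq2$ edges of color $j$. Then every large color is connected, has degree $2k$ at $w$, and has positive even degree at $\infty$. Every small color has degree at most $k$ at $w$.

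Apply Theorem \ref{detach} with $\eta(w)=a$ and $\eta(\infty)=1$. There are now no loops, and any two copies of $w$ are joined by $\lambda b^2$ edges. Every large color is connected and has degree $2b$ at each copy of $w$. Every small color has degree at most $b$ at each copy.

Apply the theorem again, splitting each copy of $w$ into $b$ vertices and leaving $\infty$ alone. The vertices other than $\infty$ now induce $\lambda K_{(b:a)}$, and this graph has $e_j$ edges of color $j$. Let $L_j$ consist of these edges. A small color has maximum degree at most $1$, so it is a matching. A large color is connected and has degree $2$ at every vertex other than $\infty$. A cycle of this color avoiding $\infty$ would be a whole component, so there is no such cycle, and $L_j$ is a linear forest.
\end{proof}

A linear forest with $k$ vertices and $k-1$ edges is a Hamilton path. Taking all but at most one of the $e_j$ equal to $k-1$, we see that $\lambda K_{(b:a)}$ has a $P_k$-factorization with remainder. We also need a version with an added perfect matching.

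\begin{lemma}\label{innerM}
Let $k=ab\geq4$ be even, and let $H=\lambda K_{(b:a)}$. There is a perfect matching $M$ of new edges on $V(H)$ such that $H\oplus M$ has a $P_k$-factorization with remainder.
\end{lemma}
\begin{proof}
If $a=1$, then $H$ has no edges and any perfect matching is itself a remainder. If $a\geq2$, then $H$ has $\lambda k(k-b)/2\geq k/2$ edges. By Lemma \ref{inner} it decomposes into a matching $M'$ with $k/2-1$ edges, some Hamilton paths, and a linear forest with fewer than $k-1$ edges. Name the vertices $x_1,\ldots,x_k$ so that
\[
M'=\{x_2x_3,\ x_4x_5,\ \ldots,\ x_{k-2}x_{k-1}\},
\]
and let $M=\{x_1x_2,x_3x_4,\ldots,x_{k-1}x_k\}$. Then $M\oplus M'$ is one more Hamilton path.
\end{proof}

\section{Main Result}

We first prove a statement that does not require the second congruence in \eqref{nec}.

\begin{theorem}\label{packing}
Let $k\geq4$ and $m\geq2$. Suppose that $k$ divides $mn$ and that $\lambda(m-1)nk$ is even. Then $\lambda K_{(n:m)}$ has a $P_k$-factorization with remainder. In particular, the maximum number of edge-disjoint $P_k$-factors in $\lambda K_{(n:m)}$ is
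\[
\left\lfloor\frac{\lambda(m-1)nk}{2(k-1)}\right\rfloor .
\]
\end{theorem}
\begin{proof}
Let $a=\gcd(k,m)$, $b=k/a$ and $u=m/a$. Then $b$ divides $un$ and $\gcd(b,u)=1$, so $n=bw$ for some integer $w$. Put $\mu=\lambda w$. Since $\lambda K_{(n:m)}\cong(\lambda K_{(b:m)})[w]$, by Lemma \ref{blow} it is enough to find a $P_k$-factorization with remainder of $\mu K_{(b:m)}$.

Divide the $m$ parts of this graph into $u$ classes of $a$ parts each. Every class has $k$ vertices, and we regard it as a layer. Label each layer with $\Z_k$ so that its parts are the residue classes modulo $a$. The edges between different layers form $(\mu K_u)[k]$. The edges inside the layers form $u$ identically labeled copies of $H=\mu K_{(b:a)}$, and hence a lift $\widetilde H$ of $H$. Thus
\[
\mu K_{(b:m)}=(\mu K_u)[k]\oplus\widetilde H.
\]

\emph{Case 1: $\mu(u-1)$ is even.} By Lemma \ref{inner}, $H$ has a $P_k$-factorization with remainder. Apply Theorem \ref{absorb} with $\Gamma=\mu K_u$ and $Q=H$.

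\emph{Case 2: $\mu(u-1)$ is odd.} Then $\mu$ is odd, and $u$ and $m$ are even. As $\lambda(m-1)nk=\mu(m-1)bk$ is even and $b$ divides $k$, it follows that $k$ is even. Write $\mu K_u=\Gamma\oplus I$, where $I$ is a perfect matching, so that $\Gamma$ is regular of even degree. Take $M$ from Lemma \ref{innerM}. Applying Lemma \ref{bip} to each component of $I[k]$, we decompose $I[k]$ into $k/2$ $P_k$-factors and a lift $\widetilde M$ of $M$. After removing these factors we are left with $\Gamma[k]\oplus\widetilde H\oplus\widetilde M$. Apply Theorem \ref{absorb} with $Q=H\oplus M$.

The number of $P_k$-factors is given by Lemma \ref{count}, and there are not enough edges for any more.
\end{proof}

\begin{theorem}\label{main}
Let $k\geq4$, $m\geq2$ and $n,\lambda\geq1$. Then $\lambda K_{(n:m)}$ has a $P_k$-factorization if and only if
\[
mn\equiv 0 \pmod k \qquad\text{and}\qquad \lambda(m-1)nk\equiv 0 \pmod{2(k-1)}.
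\]
\end{theorem}
\begin{proof}
Necessity was shown in Section 1. Conversely, the second congruence implies that $\lambda(m-1)nk$ is even, so Theorem \ref{packing} gives a $P_k$-factorization with remainder. By the same congruence and Lemma \ref{count}, the remainder has no edges.
\end{proof}

\begin{example}
Let $k=9$, $m=33$, $n=3$ and $\lambda=1$. Here $k$ divides neither $m$ nor $n$, and $k-1$ is not prime, so the earlier results listed in Section 1 do not apply. We have $a=b=3$ and $u=11$. The five $2$-factors of $K_{11}$ give $50$ $P_9$-factors of $K_{11}[9]$, together with a lift of five edges of our choice. The $27$ edges of $H=K_{(3:3)}$ split into three Hamilton paths and a linear forest with three edges. We choose the five edges to complete this forest to a fourth Hamilton path. Altogether, $K_{(3:33)}$ is decomposed into $54$ $P_9$-factors.
\end{example}

\section{Applications}

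The \emph{linear $s$-arboricity} $\la_s(G)$ is the least number of linear forests, with at most $s$ edges in each path, into which $G$ can be decomposed. Habib and P\'eroche \cite{HP} conjectured that a simple graph with $v\geq2$ vertices and maximum degree $\Delta$ satisfies
\[
\la_s(G)\leq\left\lceil\frac{\Delta v+\delta}{2\lfloor sv/(s+1)\rfloor}\right\rceil
\]
for $s\geq2$, where $\delta=0$ if $\Delta=v-1$ and $\delta=1$ otherwise. The next result confirms this for a family of complete equipartite graphs, for every $s\geq3$.

\begin{corollary}\label{arb}
Let $k\geq4$ and $m\geq2$. If $k$ divides $mn$ and $(m-1)nk$ is even, then
\[
\la_{k-1}\left(K_{(n:m)}\right)=\left\lceil\frac{(m-1)nk}{2(k-1)}\right\rceil .
\]
\end{corollary}
\begin{proof}
A spanning linear forest whose paths have at most $k$ vertices has at most $mn-mn/k$ edges, which gives the lower bound. The upper bound follows from Theorem \ref{packing} and Lemma \ref{count}, where the remainder is discarded if it has no edges.
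\end{proof}

Theorem \ref{packing} and Corollary \ref{arb} make no claim when both $k$ and the degree of the graph are odd. No $P_k$-factorization exists in that case, so this does not affect Theorem \ref{main}.

Finally, the graph that is blown up need not be complete.

\begin{corollary}
Let $k\geq4$, let $G$ be an $r$-regular graph, and let $n=kw$ with $rw$ even. Then $G[n]$ has a $P_k$-factorization with remainder. It has a $P_k$-factorization if and only if $2(k-1)$ divides $rnk$.
\end{corollary}
\begin{proof}
Apply Theorem \ref{absorb} with $\Gamma=wG$ and with $Q$ having no edges. This gives a $P_k$-factorization with remainder of $(wG)[k]=w(G[k])$. By Lemma \ref{blow}, the graph $(G[k])[w]\cong G[n]$ also has one. Since $G[n]$ is $rn$-regular, the last statement follows from Lemma \ref{count}.
\end{proof}

\renewcommand{\refname}{Bibliography}
\begin{thebibliography}{99}
\bibitem{BR}
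M.A. Bahmanian and C.A. Rodger, Multiply balanced edge colorings of multigraphs, {\em J. Graph Theory} {\bf 70} (2012), 297--317.
\bibitem{BHY}
J.-C. Bermond, K. Heinrich and M.-L. Yu, Existence of resolvable path designs, {\em European J. Combin.} {\bf 11} (1990), 205--211.
\bibitem{BDT}
A.C. Burgess, P. Danziger and T. Traetta, On the Hamilton-Waterloo problem with odd orders, arXiv:1510.07079.
\bibitem{HP}
M. Habib and B. P\'eroche, Some problems about linear arboricity, {\em Discrete Math.} {\bf 41} (1982), 219--220.
\bibitem{HR}
P. Hell and A. Rosa, Graph decompositions, handcuffed prisoners and balanced $P$-designs, {\em Discrete Math.} {\bf 2} (1972), 229--252.
\bibitem{Hi}
A.J.W. Hilton, Hamiltonian decompositions of complete graphs, {\em J. Combin. Theory Ser. B} {\bf 36} (1984), 125--134.
\bibitem{Ho}
J.D. Horton, Resolvable path designs, {\em J. Combin. Theory Ser. A} {\bf 39} (1985), 117--131.
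\bibitem{KP}
M. Keranen and A. Pastine, A generalization of the Hamilton-Waterloo problem on complete equipartite graphs, arXiv preprint (2016).
\bibitem{Liu}
J. Liu, The equipartite Oberwolfach problem with uniform tables, {\em J. Combin. Theory Ser. A} {\bf 101} (2003), 20--34.
\bibitem{MP}
A. Muthusamy and P. Paulraja, Path factorizations of complete multipartite graphs, {\em Discrete Math.} {\bf 195} (1999), 181--201.
\bibitem{Pe}
J. Petersen, Die Theorie der regul\"aren graphs, {\em Acta Math.} {\bf 15} (1891), 193--220.
\bibitem{UT}
K. Ushio and R. Tsuruno, $P_3$-factorization of complete multipartite graphs, {\em Graphs Combin.} {\bf 5} (1989), 385--387.
\bibitem{Yu}
M.-L. Yu, On path factorizations of complete multipartite graphs, {\em Discrete Math.} {\bf 122} (1993), 325--333.
\end{thebibliography}
\end{document}
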